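\documentclass[12pt]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\def\F{{\mathbb{F}}}
\def\E{{\mathbb{E}}}
\def\B{{\{0,1\}}}

\begin{document}
\title{Capacity achieving multiwrite WOM codes\\ with optimal local decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct binary $t$-write WOM codes of rate $\log(t+1)-\epsilon$ in which every message bit can be read by probing $O(t\log(1/\epsilon))$ cells. We prove that this is optimal up to an absolute constant, for every $t\geq2$ and every $\epsilon$ below an absolute constant. The codes are explicit and never fail. Their block length is $N=(t/\epsilon)^{O(1/\delta)}$, and encoding and decoding take deterministic time $N^{1+\delta}$. With the same running time, Shpilka's codes have length $(t/\epsilon)^{O(t/(\delta\epsilon))}$ and use $O((t/\epsilon)\log(t/\epsilon))$ probes. The construction extends to the whole capacity region and to larger alphabets.
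\end{abstract}

\section{Introduction}

A write-once memory (WOM) is an array of cells that start at $0$ and may be raised to $1$, but never lowered. Rivest and Shamir \cite{RS} showed that coding allows such a memory to hold several messages in succession. Shpilka \cite{Shp} gave efficient deterministic codes that approach the best possible rate for any number of writes.

A user of a memory often wants only a small part of its content. Without coding, reading one bit costs one probe. In this paper we determine how many probes it costs when the rate is within $\epsilon$ of capacity.

\begin{definition}
A binary $t$-write WOM code of length $N$ has encoders $E_i$ and decoders $D_i$, for $i\in[t]$. If $w\in\B^N$ is reachable from $\vec0$ in $i-1$ writes and $x\in\B^{k_i}$, then $E_i(w,x)\geq w$ coordinatewise and $D_i(E_i(w,x))=x$. The rate of round $i$ is $k_i/N$, and the rate of the code is $\sum_i k_i/N$.

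Round $i$ has \emph{locality} $d$ if each output bit of $D_i$ is computed by a decision tree of depth at most $d$ on the cells. The code has locality $d$ if every round does.
\end{definition}

As usual, the decoder knows the round but not the previous state of the memory. The cells are not subject to noise.

A \emph{weight vector} consists of $p_1,\ldots,p_{t-1}\in[0,1/2]$ and $p_t=1/2$. Put
\[
\rho_i=\prod_{j<i}(1-p_j),\qquad \theta_i=\rho_ip_i.
\]
These are the fractions of cells that are free before round $i$ and that are written during it. The capacity region $C_t$ consists of the nonnegative tuples with $R_i\leq\rho_iH(p_i)$ for some weight vector \cite{RS,Hee,FV}. The maximal rate is $\log(t+1)$. It is attained at $p_i=1/(t+2-i)$, where every $\theta_i$ equals $1/(t+1)$.

\subsection{Our results}

\begin{theorem}\label{thm:main}
Let $t\geq2$, $0<\epsilon\leq1/2$ and $0<\delta\leq1$. Each of the following is achieved by an explicit binary $t$-write WOM code of length $N=(t/\epsilon)^{O(1/\delta)}$, with deterministic encoding and decoding in time $N^{1+\delta}$.
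\begin{enumerate}
\item Rate at least $\log(t+1)-\epsilon$ and locality $O(t\log(1/\epsilon))$.
\item For any $(R_1,\ldots,R_t)\in C_t$, given with a weight vector: rate at least $R_i-\epsilon/t$ and locality $O(\theta_i^{-1}\log(t/\epsilon))$ in every round $i$.
\end{enumerate}
All implied constants are absolute.
\end{theorem}

The locality in the first part cannot be improved, whatever the block length and running time.

\begin{theorem}\label{thm:lower}
Let $t\geq2$ and $0<\epsilon\leq2^{-40}$. If a binary $t$-write WOM code has rate at least $\log(t+1)-\epsilon$ and locality $d$, then $d\geq t\log(1/\epsilon)/300$.
\end{theorem}

For cells with $q$ levels we follow \cite{Shp} and describe the writes by lower-triangular column-stochastic matrices $S_1,\ldots,S_t$. They define a Markov chain $0=Y_0\leq Y_1\leq\cdots\leq Y_t$ for one cell.

\begin{theorem}\label{thm:large}
Fix such matrices with rational entries. For $\epsilon,\delta$ as in Theorem~\ref{thm:main}, there is an explicit $q$-ary WOM code with rate at least $H(Y_i\mid Y_{i-1})-\epsilon/t$ in round $i$, locality $O(\log(1/\epsilon))$, length $N=(1/\epsilon)^{O(1/\delta)}$ and running time $N^{1+\delta}$. The constants depend on the matrices.
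\end{theorem}

\subsection{Comparison to the brute force scheme}

The obvious way to get locality is to place copies of a short code side by side and to read one whole copy. For fixed $t\geq2$ this costs $\Omega(1/\epsilon)$ probes, however good the short code is.

To see this, note that a code of length $n$ uses $2^{\sum k_i}$ of the $(t+1)^n$ monotone sequences of states. Let $Z$ be the number of free cells before the last write. The code uses no sequence with $Z<k_t$, and at most half of those with $Z>k_t$. For a uniform sequence $Z$ is binomial, so $\Pr[Z=k_t]$ is bounded away from $1$. Hence $\epsilon n=\Omega(1)$.

Thus Theorem~\ref{thm:main} does not follow from any improvement of the block length. For fixed $t$, its decoder reads exponentially fewer cells than the length of the shortest code of the same rate.

\subsection{Comparison to earlier works}

The closest work is \cite{Shp}. Its codes have length $(t/\epsilon)^{O(t/(\delta\epsilon))}$ for running time $N^{1+\delta}$. Locality is not discussed there, but a bit can be decoded from one inner block and one hash index, which together take $O((t/\epsilon)\log(t/\epsilon))$ cells. We improve the dependence on $\epsilon$ exponentially in both parameters. From \cite{Shp} we take two ideas: the encoder chooses one hash function for many blocks and records its index, and concatenation lowers the exponent of the running time.

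Chee, Kiah, Vardy and Yaakobi \cite{CKVY} studied the length needed to approach capacity. The polar WOM codes of Burshtein and Strugatski \cite{BS} achieve capacity with a small probability of failure. Gabizon and Shaltiel \cite{GS} and Con, Gabrys and Yaakobi \cite{CGY} constructed codes for stuck cells, which correspond to the last write. The locally rewritable codes of \cite{Kim} limit the number of cells changed by an update, which is a different requirement. We know of no earlier capacity achieving WOM codes with a logarithmic bound on locality, and of no earlier lower bound on it.

Local decoding has been studied in source coding \cite{MHMP,MCW1,MCW2}. For non-dyadic memoryless sources, \cite{MCW2} gives an upper bound of $O(\epsilon^{-1}\log(1/\epsilon))$ probes and a lower bound of $\Omega(\log(1/\epsilon))$.

Our construction uses Ar{\i}kan's polarization step \cite{Ari}, analyzed with a square-root potential as in \cite{GX,GV}. We store intermediate values mixed with other data, which is similar in spirit to the augmented data structures of Hu, Liang, Yu, Zhang and Zhou \cite{HLYZZ}. Our lower bound, like Viola's bit-probe bounds \cite{Vio}, uses the principle that few probes cannot detect a small entropy deficiency once a few cells have been exposed.

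\subsection{Notation}

Logarithms, entropies and divergences are in base $2$. We write $[k]=\{1,\ldots,k\}$, and $v_{[k]}$ for the first $k$ bits of $v$. We identify $\F_{2^r}$ with $\B^r$. The \emph{surprisal} of a random variable $V$ is $S(V)$, where $S(v)=-\log\Pr[V=v]$. Conditional surprisal is defined in the same way. All probabilities handled by our algorithms are rational and are computed exactly. Entropies are computed to the additive precision needed.

\section{Locally decodable $t$-write WOM codes}

\subsection{Our approach}

The encoder imitates an ideal random process of writes. Consider a short window of cells, whose next state has entropy about $\lambda=\Theta(\log(t/\epsilon))$, and hash that state. The first hash bits are almost uniform, so the encoder can set them to message bits, and they can be read locally. A small constant fraction of further hash bits are neither uniform nor determined. Discarding them would cost a constant fraction of the rate.

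We therefore collect these leftover bits from many windows, group them into words of $\lambda$ bits, and hash again. Repeating this recovers almost all the entropy. However, a bit that is deep in the recursion depends on very many cells.

To restore locality we store the intermediate values, in a way that costs no rate. Let $u$ be an intermediate bit and let $x$ be a fresh message bit. We continue the recursion with $f=u\oplus x$ in place of $u$, and we store $f$ among the directly readable bits of another part of the memory. This uses one bit of storage and conveys the one message bit $x=f\oplus u$. Moreover, $u$ is a function of one window or of one stored word. So every message bit can be read from $O(1)$ windows.

There is room for the stored bits because their number falls geometrically. After a few levels of hashing we switch to polarization, which keeps the block length polynomial.

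\subsection{Hash functions and rounding}

A \emph{source} of size $m$ is a list $X=(X_1,\ldots,X_m)$ of independent random variables with finite supports. A \emph{batch} is a source of bits. To \emph{fix} $X$ is to choose a value $x_j$ in the support of each $X_j$. A \emph{test} is a list of real functions $\phi_1,\ldots,\phi_m$, and its \emph{drift} is
\[
\Big|\sum_j\phi_j(x_j)-\sum_j\E\phi_j(X_j)\Big|.
\]
We reduce one fixing problem to others in two ways.
\begin{itemize}
\item \emph{Conditioning.} First fix $A_j=A(X_j)$ for some function $A$, using the tests $\E[\phi_j\mid A_j]$. Then fix $X_j$ conditioned on the chosen value of $A_j$. The drift is at most the sum of the two drifts.
\item \emph{Grouping.} Partition the entries into tuples, and sum each test over each tuple. The drift is unchanged.
\end{itemize}
Whenever we condition or group, all tests are passed on in this way.

\begin{lemma}\label{lem:round}
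Let $X$ be a source of size $m$ over $\B^k$, with at most $\Gamma$ tests, each bounded by $\Gamma\geq1$ in absolute value. Let $k\leq r$ and $m\leq2^r$, and regard the indices $j$ as elements of $\F_{2^r}$. The following can be done deterministically, in time polynomial in $2^r$ and the input size, with all drifts $O(\Gamma^2\sqrt m)$.
\begin{enumerate}
\item Fix $X$.
\item Given $z_1,\ldots,z_m\in\B^k$, find $\alpha,\beta\in\F_{2^r}$ and fix $X$ so that $x_j=z_j\oplus(\alpha j+\beta)_{[k]}$ for all but $m\sqrt{k-H(X)/m}+O(\Gamma^2\sqrt m)$ indices $j$.
\end{enumerate}
It suffices to know the tests to within $1/m$.
\end{lemma}

We call the first operation \emph{silent fixing} and the second \emph{writing the targets} $z_j$. The exceptional indices are \emph{mismatches}.

\begin{proof}
Let $v_j(x)$ be the vector of centered test values of entry $j$. Choose the $x_j$ in order, each time minimizing $\|v_1(x_1)+\cdots+v_j(x_j)\|_2^2$. Since $\E v_j(X_j)=0$, each step adds at most $\E\|v_j(X_j)\|_2^2\leq\Gamma^3$. This proves the first part.

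For the second part, couple $X_j$ with a uniform $Z_j\in\B^k$ so that $\Pr[X_j\neq Z_j]$ is their statistical distance. By Pinsker's inequality and concavity, these probabilities sum to at most $m\sqrt{k-H(X)/m}$. Add the indicator of $X_j\neq Z_j$ as a test.

For random $\alpha,\beta$, the values $z_j\oplus(\alpha j+\beta)_{[k]}$ are uniform and pairwise independent. If we fix the $Z_j$ to these values, the expected sum of the squared drifts is $O(\Gamma^3m)$. Find a seed $(\alpha,\beta)$ achieving this by exhaustive search. Then apply the first part to the $X_j$ conditioned on the $Z_j$.

Approximating the tests changes each drift by at most $2$.
\end{proof}

The next lemma is a two-sided form of leftover hashing. The first hash bits are nearly uniform, and a few more bits nearly determine the input.

\begin{lemma}\label{lem:hash}
Let $V\in\B^b$ have surprisal $S$. Let $h\geq0$ and $\sigma\geq1$ be integers, and let $\eta=\Pr[|S-h|>\sigma]$. Put $k=\max(h-2\sigma,0)$ and $k'=h+2\sigma$, and let $r\geq k'+\sigma+\log b$. For $\alpha,\beta\in\F_{2^r}$ define
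\[
A(v)=\Big(\alpha\sum_{j=1}^b v_j\beta^j\Big)_{[k']}.
\]
The quantities $k-H(A(V)_{[k]})$ and $H(V)-H(A(V))$ are nonnegative. The average of their sum over $\alpha,\beta$ is at most $(h+b+\sigma)\eta+7\cdot2^{-\sigma}$.
\end{lemma}

\begin{proof}
Two distinct strings agree on the first $j\leq k'$ hash bits with probability at most $2^{-j}+b2^{-r}$. Hence $\pi_j(v)=\Pr_V[A(V)_{[j]}=A(v)_{[j]}]$ satisfies
\[
\E_{\alpha,\beta}\,\pi_j(v)\leq2^{-S(v)}+2^{-j}(1+2^{-\sigma}).
\]
The two quantities equal $\E_V\log(2^k\pi_k(V))$ and $\E_V\log(2^{S}\pi_{k'}(V))$. The first vanishes if $k=0$.

If $|S(v)-h|\leq\sigma$, Jensen's inequality bounds the average of each logarithm by $\log(1+2\cdot2^{-\sigma})\leq3\cdot2^{-\sigma}$. For the other $v$, the logarithms are at most $h$ and $S(v)$ respectively. Finally, $S\leq b+\sigma+2^{S-b-\sigma}$ and $\E2^S\leq2^b$.
\end{proof}

We also use two known inequalities. The first is a special case of Bernstein's inequality for subexponential variables \cite[Section 2.8]{Ver}.

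\begin{lemma}\label{lem:bern}
There is an absolute $c_0>0$ with the following property. If $Z_1,\ldots,Z_\lambda\geq0$ are independent and $\E2^{Z_j/2}\leq2^{22}$, then $\sum_jZ_j$ differs from its mean by more than $\lambda/1024$ with probability at most $2^{1-c_0\lambda}$.
\end{lemma}

\begin{lemma}[{\cite[Theorem 1]{GV}}]\label{lem:gv}
There is an absolute $0<c_1\leq1$ with the following property. Let $X$ be a bit with $H(X\mid Y)=x$, and let $(X',Y')$ be an independent copy of $(X,Y)$. Then $H(X\oplus X'\mid Y,Y')\geq x+c_1x(1-x)$.
\end{lemma}

Put $\psi(x)=\sqrt{x(1-x)}$. If $c_1x(1-x)\leq\Delta\leq\min(x,1-x)$, then
\begin{equation}\label{eq:psi}
\tfrac12\big(\psi(x+\Delta)+\psi(x-\Delta)\big)\leq(1-c_1^2/16)\,\psi(x).
\end{equation}
Indeed, for $0<x<1$ let $u=\Delta/x$ and $v=\Delta/(1-x)$, so that $u+v\geq c_1$. The left side is $\frac12\psi(x)\big(\sqrt{(1+u)(1-v)}+\sqrt{(1-u)(1+v)}\big)$. Now use $\sqrt{yz}\leq(y+z)/2-(y-z)^2/16$ for $y,z\in[0,2]$. We also note that $|\psi(x)-\psi(y)|\leq\sqrt{|x-y|}$.

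\subsection{The basic construction}\label{sec:basic}

Let $\omega>0$ be smaller than a suitable absolute constant. Let $\lambda$ be a power of two with $C_0\log(1/\omega)\leq\lambda\leq1/\omega$, where $C_0$ is a large absolute constant. Put $\sigma=\lambda/256$. We first list what we need from the ideal process.

\begin{definition}\label{def:plan}
A \emph{plan} is a Markov chain $\vec0=W_0\leq W_1\leq\cdots\leq W_t$ on a \emph{block} of $b$ cells, where $t,b\leq1/\omega$, with the following structure.

A round may be idle, meaning that $W_i=W_{i-1}$. In every other round the block is partitioned into \emph{windows}. Each window has a list of \emph{stages}. These are strings of at most $1/\omega$ bits that are functions of $W_i$ on the window and together determine it. Stages are ordered by round, then by window, then by their place in the list.

For a stage $V$ of round $i$, let $S_V$ be its surprisal given its \emph{past}, which consists of $W_{i-1}$ and the earlier stages of the round. We require:
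\begin{enumerate}
\item[(P1)] Each stage has an integer $0\leq h_V\leq50\lambda$ with $\Pr[|S_V-h_V|>\sigma/2]\leq\omega^{12}$.
\item[(P2)] A window with $\ell$ cells and $L$ stages satisfies $L\lambda/9\leq\sum_Vh_V\leq2\ell$.
\item[(P3)] Each stage has an event $B_V$, determined by $(W_{i-1},W_i)$, with
\[
\{|S_V-h_V|>\sigma\}\subseteq B_V\subseteq\{|S_V-h_V|>\sigma/2\}.
\]
The stages and the $h_V$ are computable in time $2^{O(\lambda)}$. Suppose that an event prescribes the past of $V$, a prefix of $V$, and the values of $O(\lambda)$ linear forms in $V$. Then in time $2^{O(\lambda)}$ one can compute its probability exactly. In the same time one can compute, to $O(\lambda)$ binary places, the expectations of $S_{V'}$ and $1_{B_{V'}}$ given this event, where $V'$ is $V$ or any later stage.
\end{enumerate}
\end{definition}

Write $H_i=H(W_i\mid W_{i-1})$. By the chain rule, $H_i$ is the sum of $\E S_V$ over the stages of round $i$.

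The basic construction performs one round on a \emph{segment} of $M$ blocks. It takes bits from the message as it needs them, and takes zeros once the message is exhausted. It also receives a string called the \emph{payload} and outputs a string called the \emph{tape}.

Choose $D=O(\log(1/\omega))$ with $(1-c_1^2/16)^D\leq\omega^6$, and let $G=\lceil\log D\rceil$. The number $M$ is a power of two that is chosen below. All hashing takes place in $\F_{2^r}$ with $r=60\lambda+\log M$. We use two mutually recursive procedures.

\paragraph{Splitting a source.} The input is a source $V=(V_1,\ldots,V_m)$ of strings and an integer $h$. Define $k,k'$ and $A$ as in Lemma~\ref{lem:hash}, and put $A_j=A(V_j)$.
\begin{enumerate}
\item Choose one hash seed that maximizes $\sum_j\big(H((A_j)_{[k]})+H(A_j)\big)$ to within $1$.
\item Add the test
\[
\phi_j(a)=\sum_{s=k+1}^{k'}H\big((A_j)_s\mid(A_j)_{[s-1]}=a_{[s-1]}\big).
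\]
\item Fix the prefixes $(A_j)_{[k]}$ by writing targets.
\item For $s=k+1,\ldots,k'$, the bits $(A_j)_s$, conditioned on the bits already fixed, form a batch. Process these batches in order. There are at most $4\sigma$ of them.
\item Fix the $V_j$, conditioned on their hash values, silently and one bit at a time.
\end{enumerate}

\paragraph{Processing a batch.} The input is a batch $U$ of size $m$ and a level $g$.

If $g=G+D$, we fix $U$ directly. We write $m$ message bits as targets if $H(U)\geq m/2$, and we fix $U$ silently otherwise.

If $g<G+D$, we take $m$ message bits $x$ as a \emph{mask} and put $F=U\oplus x$. We fix $F$ as described next, which also fixes $U$. We then append the value of $F$ to the tape. The new batches have level $g+1$.
\begin{itemize}
\item \emph{Hashing levels, $g<G$.} Arrange $F$ in $\lambda$ columns of length $m/\lambda$, and shift each column cyclically as in Lemma~\ref{lem:shift} below. The rows are words of $\lambda$ bits. Split this source of words, using message bits as targets and an integer $h\geq0$ within $1$ of $\lambda H(F)/m$. On the tape, $F$ is listed word by word.
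\item \emph{Polarization levels, $G\leq g<G+D$.} Index $F$ by $\F_2^{\log m}$. A nonzero vector $e$ pairs $j$ with $j+e$. Represent each pair by the member $j$ that is zero in the first nonzero position of $e$. Let $U^-$ be the batch of the sums $F_j\oplus F_{j+e}$, and choose $e$ to maximize $H(U^-)$ to within $1/2$. Process $U^-$ with the added test $u\mapsto H(F_j\mid F_j\oplus F_{j+e}=u)$. Then process the batch $U^+$ of the bits $F_j$, conditioned on the chosen sums.
\end{itemize}

\begin{lemma}\label{lem:shift}
Shifts can be found in polynomial time such that, on average over the words, the surprisal of a word differs from $h$ by more than $\sigma$ with probability at most $\omega^{12}$.
\end{lemma}

\begin{proof}
For independent uniform shifts, the surprisal of a given word is a sum of $\lambda$ independent terms $Z$, each with $\E2^{Z/2}\leq\sqrt2$. Its mean is $\lambda H(F)/m$. Round each term to a multiple of $1/\lambda$, which changes the sum by at most $1$. By Lemma~\ref{lem:bern}, the rounded sum differs from $h$ by more than $\sigma-1$ with probability at most $\omega^{12}$.

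This probability can be computed by convolution, also when some shifts have been chosen. Choose the shifts one at a time, never increasing its average over the words.
\end{proof}

\paragraph{One round on a segment.} Go over the stages $V$ of the round in order. For each block, take the law of $V$ given the past of that block. This gives a source of size $M$. Split it with $h=h_V$, and give level $0$ to the resulting batches. The tests are the conditional expectations of $S_{V'}$ and $1_{B_{V'}}$ for all later stages $V'$, including those of later rounds.

The targets in step 3 of these top-level splits are the payload. Thus the payload has the fixed length $P=M\sum_V\max(h_V-2\sigma,0)$. We order its bits so that those belonging to one window of one block are consecutive.

When all stages are fixed, each block has a new state. This state has positive probability given the old one, so the write is legal. By the Markov property, the encoder needs no record of earlier rounds other than the current state.

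\paragraph{Analysis.} We first choose $M$. Since $\lambda^G2^D=2^{O(\lambda)}$, the recursion has $2^{O(\lambda)}$ nodes over all $t$ rounds. There are $2^{O(\lambda)}$ tests at each node. The initial tests are bounded by $2^{O(\lambda)}$, because the probabilities in (P3) have that many bits. Grouping multiplies the bound on a test by at most $\lambda^G2^D$.

Hence there is a number $Q=2^{O(\lambda)}$, \emph{independent of $M$}, with three properties:
\begin{itemize}
\item Lemma~\ref{lem:round} is used at most $Q$ times on a segment over all rounds;
\item each of its error terms is at most $Q\sqrt M$;
\item every source has size at least $M/Q$.
\end{itemize}
Let $M$ be the least power of two that is at least $Q^6\omega^{-24}$. Then $r=O(\lambda)$. For every source size $m$ that occurs,
\begin{equation}\label{eq:drift}
\text{the accumulated drift of any test is at most }Q^2\sqrt M\leq\omega^{12}m.
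\end{equation}

Every probability in the recursion is a conditional probability in a product of at most $\lambda^G2^D$ laws supplied by (P3). It therefore has $2^{O(\lambda)}$ bits, and a round takes time $2^{O(\lambda)}$.

\begin{lemma}\label{lem:basic}
For all messages and payloads in this and earlier rounds, round $i$ on a segment satisfies the following.
\begin{enumerate}
\item The tape has at most $P$ bits.
\item The number of target bits, payload included, is at least $MH_i-O(\omega^5Mb)$.
\item There are $O(\omega^5Mb)$ mismatches.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the round have $\Lambda$ stages. By (P2), $\Lambda\leq18b/\lambda$ and
\[
P\geq M\Lambda\lambda(1/9-1/128)\geq M\Lambda\lambda/10.
\]
The batches of level $0$ have total size at most $4\sigma M\Lambda$. A hashing level multiplies the total size by at most $4\sigma/\lambda=1/64$, and a polarization level preserves it. So the tape has at most
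\[
4\sigma M\Lambda\,(64/63+D\,64^{-G})\leq12\sigma M\Lambda\leq P
\]
bits. The same count shows that the sources that are split have total size $O(Mb)$, and so do the batches of level $G$.

\emph{The stages.} Consider the source formed for a stage $V$. Apply \eqref{eq:drift} to the tests $S_V$ and $1_{B_V}$, from the start of the first round until this moment. The source has entropy at least $M\E S_V-\omega^{12}M$. Also, on average over its entries, the surprisal differs from $h_V$ by more than $\sigma$ with probability at most $2\omega^{12}$. By Lemma~\ref{lem:shift}, the latter bound holds for the sources of words too.

\emph{The splits.} It follows from Lemma~\ref{lem:hash} that in every split the chosen seed satisfies
\[
\sum_j\big(k-H((A_j)_{[k]})\big)+\sum_j\big(H(V_j)-H(A_j)\big)\leq O(\omega^{11}m)+1\leq\omega^{10}m.
\]
So step 3 causes at most $2\omega^5m$ mismatches. The realized value of the test in step 2 is the total entropy of the batches in step 4. Its expectation is at least $\sum_jH(A_j)-km$. Therefore
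\begin{equation}\label{eq:split}
km+(\text{total entropy of these batches})\geq H(V)-2\omega^{10}m.
\end{equation}

\emph{The polarization levels.} Let $x,x^-,x^+$ be the entropies per entry of $U,U^-,U^+$. Apply Lemma~\ref{lem:gv} to a uniform index $Y$ and the bit $F_Y$. Two independent indices coincide with probability $1/m$, and otherwise they differ by a uniform nonzero $e$. Hence
\[
x^-\geq x+c_1x(1-x)-2/m.
\]
Clearly $x^-\leq\min(2x,1)$. The chain rule and the added test give $|x^-+x^+-2x|\leq\omega^{12}$. Thus $x^-$ and $x^+$ are within $O(\omega^{12})$ of $x+\Delta$ and $x-\Delta$, where $\Delta=\max(x^--x,\,c_1x(1-x))$. By \eqref{eq:psi},
\[
\tfrac12\big(\psi(x^-)+\psi(x^+)\big)\leq(1-c_1^2/16)\psi(x)+O(\omega^6).
\]

Now consider the $2^D$ final batches below a batch of level $G$. Their average value of $\psi$ is $O(\omega^6)$. Their average entropy per entry is within $D\omega^{12}$ of that of the original batch. A final batch with $x<1/2$ gives up $x\leq\psi(x)$ bits of entropy per entry. A final batch with $x\geq1/2$ takes one target bit per entry, and its fraction of mismatches is at most $\sqrt{1-x}+\omega^{12}\leq2\psi(x)+\omega^{12}$. (An approximate comparison of $x$ with $1/2$ changes only the constants.)

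So a batch of level $G$ and size $m$ takes at least $H(U)-O(\omega^6m)$ target bits, with $O(\omega^6m)$ mismatches. Summing these bounds and \eqref{eq:split} over the recursion proves the last two claims.
\end{proof}

\subsection{The full construction}\label{sec:full}

\begin{theorem}\label{thm:plan}
Every plan yields a WOM code whose length and deterministic running times are $2^{O(\lambda)}$. Round $i$ has rate at least $H_i/b-O(t\omega)$ and locality $O(\ell_i)$, where $\ell_i$ is the largest length of a window in that round.
\end{theorem}

\begin{proof}
The memory consists of $J=\lceil1/\omega\rceil$ segments, with $n=JMb$ cells in all, and a separate auxiliary area for each round. Each auxiliary area is written only once.

\emph{Encoding.} Run the basic construction on the segments in order. The payload of a segment is the tape of the preceding segment, if there is one, filled up to length $P$ with message bits. Write the last tape in the auxiliary area. Also write there, at fixed addresses, the hash seed and the seed of Lemma~\ref{lem:round} for each stage of each segment. These items take $O(Mb+Jb)=O(\omega n)$ cells.

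Each tape bit displaces at most one message bit from a payload, and each tape bit has consumed one message bit as its mask. So the number of message bits consumed is at least the total number of target bits. By Lemma~\ref{lem:basic}, this is at least $n(H_i/b-O(\omega^5))$. We can therefore fix in advance a message length $k_i\geq n(H_i/b-\omega)$, with $0\leq k_i\leq n$, that is always consumed in full.

\emph{Reading a bit when there are no mismatches.} The payload bits of a window are determined by its cells and by the seeds of its $L$ stages. By (P2), $L\lambda=O(\ell_i)$, so reading them costs $O(\ell_i)$ probes. A window holds at least $\lambda/10$ payload bits. Hence any $\lambda$ consecutive bits of a payload or a tape can be read from at most $11$ windows.

Next, every entry of a batch, and every hash value, is a function of one of the following: one window, one word on the tape, or at most two bits on the tape. Given the relevant addresses and the hash seed or pairing vector, it too costs $O(\ell_i)$ probes. A message bit was used in one of three ways:
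\begin{itemize}
\item It is a payload bit. Then we read it directly.
\item It is a mask bit. Then it is the sum of an entry of a batch and the corresponding tape bit. Locating the tape bit requires at most the shift of its own column.
\item It is another target bit. Then it is the sum of a hash bit, or an entry of a final batch, and a bit of $\alpha j+\beta$.
\end{itemize}
The message is thus divided into \emph{runs} of consecutive bits. There is one run for each payload, one for each other list of targets, and one for each column of a mask. A mask at a polarization level counts as one column. There are $O(\lambda QJ)$ runs. To decode within a run we need its type, its starting position, and a constant number of addresses, sizes, indices and seeds. These form a \emph{record} of $O(\lambda)$ bits.

\emph{Finding the record and removing errors.} A mismatch outside the payloads affects $O(\lambda)$ message bits. A mismatch in a payload affects $O(\lambda)$ payload bits, and each of these is used in decoding $O(\lambda)$ message bits. So the rules above give a wrong value for only $O(\lambda^2\omega^5n)$ message bits. The encoder finds these bits by running the rules.

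Cut the message into chunks of $\lceil\lambda/\omega\rceil$ bits, and give each chunk a slot of $O(\lambda)$ auxiliary cells. If the chunk lies in one run and all its bits are decoded correctly, the slot holds the record of that run. Otherwise the slot holds a flag and a pointer to a plain copy of the chunk in the auxiliary area. The slots take $O(\omega n)$ cells. The copies take
\[
O(\lambda/\omega)\cdot O(\lambda QJ+\lambda^2\omega^5n)=O(\omega n)
\]
cells, since $\lambda\leq1/\omega$ and $Q\leq\omega^{12}M$.

The decoder reads the slot, and then either follows the pointer or applies the record. It is always correct and makes $O(\lambda+\ell_i)=O(\ell_i)$ probes. The total length is $n(1+O(t\omega))$, which gives the claimed rate.
\end{proof}

\subsection{Choosing the plan}

We give two plans. The first serves the whole capacity region. The second is needed only when $t$ is much larger than $1/\epsilon$, where it replaces $\log(t/\epsilon)$ by $\log(1/\epsilon)$ in the locality.

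In both plans cell $c$ has a writing time $T_c\in[t+1]$, and $W_i$ is the indicator of $\{c:T_c\leq i\}$. Each stage reports the number of ones in each interval of a partition of the window, and the partitions become finer from stage to stage. We represent a stage by the content of the window, sorted within each interval. We verify (P3) for both plans at the end.

\paragraph{Independent cells.} Let $\tau$ be the largest power of two that is at most $(\epsilon/8t)^2$. For $i=1,\ldots,t$ in order, round $p_i$ down to a multiple of $\tau$. If now $\theta_i<\tau$, set $p_i=0$ and make the round idle.

These changes do not decrease any $\rho_i$. Since $H(x)\leq2\sqrt x$ and $\rho H(p)\leq H(\rho p)$, each $\rho_iH(p_i)$ falls by at most $4\sqrt\tau\leq\epsilon/2t$. In a round that is not idle, $\theta_i$ falls by at most a factor of two.

Take $\omega$ to be a small constant times $\tau^2$, and $\lambda=\Theta(\log(t/\epsilon))$. In round $i$, let each free cell be written independently with probability $p_i$. Then $H_i/b=\rho_iH(p_i)$.

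Fix a round that is not idle and drop the index $i$. Let $a$ and $s$ be the largest powers of two with $a\theta\leq1$ and $s\rho\leq1$. Then $1\leq a/s\leq2/p$. The windows have length $\lambda a$. We take $b$ to be the largest window length over all rounds, so $b\leq\lambda/\tau\leq1/\omega$. The stages of a window use intervals of lengths $a,a/2,\ldots,s$, and a last stage gives the whole window. Their number is
\[
L=\log(a/s)+2\leq4\log(1/p).
\]

The surprisal of a stage is a sum of $\lambda$ independent terms $Z$, one for each interval of length $a$. We claim that $\E2^{Z/2}\leq2^{22}$. For any conditional surprisal, this moment equals $\E\sum_v\sqrt{\Pr[v\mid\text{past}]}$. Below, $K$ is the number of newly written cells in an interval.
\begin{itemize}
\item In the first stage, concavity gives the bound $\sum_k\sqrt{\Pr[K=k]}\leq\sum_k1/\sqrt{k!}<4$.
\item When an interval of length $s'$ is halved, there are at most $K+1$ outcomes. It contributes a factor of at most $\E\sqrt{K+1}\leq1+s'\theta$. The product over $a/s'$ independent intervals is at most $e$.
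\item In the last stage, an interval of length $s$ with $F$ free cells contributes at most $\sum_k\binom Fk^{3/2}p^k\leq1+3^Fp$. We have $\E3^F=(1+2\rho)^s\leq e^2$. The product over $a/s$ intervals is at most $\exp(2e^2)<2^{22}$.
\end{itemize}
In particular $\E S_V\leq44\lambda$. Choose an integer $h_V\geq0$ within $1$ of $\E S_V$. Then (P1) follows from Lemma~\ref{lem:bern}. The conditional entropy of a window is at most $\lambda a$, and it equals
\[
\lambda a\rho H(p)\geq\lambda a\theta\log(1/p)\geq\lambda L/8.
\]
This gives (P2).

\paragraph{Balanced writing times.} Now assume that $t\geq\epsilon^{-3}$. Let $\mu$ and $\lambda$ be the least powers of two that are at least $C_1\log(1/\epsilon)$ and $C_2\log t$ respectively. We choose the constant $C_1$ large, then $C_2$ much larger, and then assume that $\epsilon$ is below a small absolute constant. With these choices $\kappa=\lambda/\mu$ exceeds any constant we need, and $\kappa\leq\frac12\log t$. Put $\omega=t^{-3}$, $b=\mu(t+1)$ and $\gamma=2^{-12}$.

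Let $T$ be uniform over the words in $[t+1]^b$ in which every symbol occurs between $(1-\gamma)\mu$ and $(1+\gamma)\mu$ times. Given the first $i$ rounds, the remaining times are uniform subject to the same constraints on the remaining symbols. So $(W_i)$ is a Markov chain.

We first bound $H(T)$ from below. Divide the symbols into groups of sizes between $u_0=\lceil1/\epsilon\rceil$ and $2u_0$, and let $n_j$ be $\mu$ times the size of group $j$. By Stirling's bounds, a uniform word in $[t+1]^b$ gives exactly $n_j$ cells to every group $j$ with probability at least $\prod_j(e\sqrt{n_j})^{-1}$. Given the cells of each group, the groups are independent. By the Chernoff and union bounds, each satisfies its constraints with probability at least $1/2$. Hence
\[
H(T)\geq b\log(t+1)-\frac{t+1}{u_0}\log\big(2e\sqrt{2u_0\mu}\big)\geq b\big(\log(t+1)-\epsilon/4\big).
\]
Stop the process, making all further rounds idle, once $t+2-i<\sqrt t$. At most $2\mu\sqrt t$ cells are then free. So this loses at most $2\mu\sqrt t\log(t+1)\leq\epsilon b/4$ bits, and
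\begin{equation}\label{eq:balanced}
\sum_iH_i/b\geq\log(t+1)-\epsilon/2.
\end{equation}

In a round $i$ that is not idle, the whole block is one window. Put $u=t+2-i$ and $L=\lfloor(\log u)/\kappa\rfloor\geq1$. For $j<L$, stage $j$ uses the partition into $\mu2^{\kappa j}$ almost equal intervals obtained by repeated halving. Stage $L$ gives the whole block.

Let $F$ be the number of cells that are free before the round, and let $K$ be the number written in it. Always $F\in(1\pm\gamma)u\mu$ and $K\in(1\pm\gamma)\mu$. Let $Z_j$ be the surprisal of $W_i$ given $W_{i-1}$ and the first $j$ stages. Stage $j$ has surprisal $Z_{j-1}-Z_j$, and $Z_L=0$. We claim that for each $0\leq j<L$,
\begin{equation}\label{eq:remaining}
|Z_j-K(\log u-\kappa j)|\leq\sigma/8
\end{equation}
except with probability $O(\mu2^{-\sigma/32})$.

For $j=0$, the quantity $Z_0$ is the sum of $\log\binom FK=K\log u\pm O(\mu)$ and the conditional surprisal of $K$. The latter exceeds $\sigma/32$ with probability at most $2\mu2^{-\sigma/32}$.

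Let $j\geq1$. Given $W_{i-1}$ and $K$, stage $j$ has at most $\binom{\mu2^{\kappa j}+K}{K}\leq2^{K\kappa j+O(\mu)}$ values, and it determines the earlier stages. So $Z_0-Z_j\leq K\kappa j+O(\mu)+\sigma/32$, except with probability $2\mu2^{-\sigma/32}$. This bounds $Z_j$ from below.

For the upper bound, let $F^*$ count the cells that were free before the round and lie in an interval of stage $j$ with a newly written cell. Given that stage, $W_i$ is uniform over its possible values, so $Z_j\leq\log\binom{F^*}K$. Given $F$ and the set of newly written cells, $F^*-K$ is hypergeometric with mean at most $A=4Ku2^{-\kappa j}$. Since $u2^{-\kappa j}\geq2^\kappa$, we have $A\geq\lambda$. By the Chernoff bound, $F^*-K\leq6A$ except with probability $2^{-\lambda}$. In that case $Z_j\leq K(\log u-\kappa j)+O(\mu)$.

All the $O(\mu)$ terms are below $\sigma/32$ when $\kappa$ is large, so \eqref{eq:remaining} follows.

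Take $h_V=\lambda$ for the stages $j<L$. For the last stage, take an integer $h_V\in[\lambda,2\lambda]$ within $1$ of $\mu(\log u-\kappa(L-1))$. Since $2\kappa|K-\mu|\leq\sigma/8$, the estimate \eqref{eq:remaining} gives (P1). Also $L\lambda\leq\sum_Vh_V\leq\mu\log u+1\leq2b$, which is (P2).

\paragraph{Computability.} In both plans, $S_V$ is a signed sum of at most $3b$ terms. Each term depends only on the numbers of free and of newly written cells in one interval, and the intervals come from a constant number of partitions. For the first plan this follows from independence. For the second it follows from $Z_j=\sum_I\log\binom{F_I}{K_I}$ for $j\geq1$, where $F_I$ and $K_I$ are the counts in the interval $I$, and from the expression for $Z_0$.

Round each term to a multiple of $1/3b$. Let $B_V$ be the event that the rounded sum differs from $h_V$ by more than $\sigma-1$. This event satisfies the inclusions in (P3).

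Let $V$ belong to round $i$ and $V'$ to round $i'\geq i$. Classify each cell by how $T_c$ compares with $i$ and with $i'$. There are at most five classes. The probability of a pattern of classes depends only on the class sizes, and it is computable in time $2^{O(\lambda)}$. For the second plan, this is done by counting the admissible words one symbol at a time.

Now count patterns by dynamic programming from left to right. Keep the class sizes so far, the counts in the current intervals, the partial values of the $O(\lambda)$ linear forms, and the partial rounded sum for $V'$. Discard patterns that contradict the prescribed past or prefix. There are $2^{O(\lambda)}$ states. This gives the probabilities in (P3) exactly. It also gives the conditional law of the counts in each interval, and hence the conditional expectation of $S_{V'}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\epsilon$ is below a small absolute constant. For the second part, apply Theorem~\ref{thm:plan} to the first plan. The rate of round $i$ is at least $R_i-\epsilon/2t-O(t\omega)\geq R_i-\epsilon/t$. Its windows have length $O(\theta_i^{-1}\log(t/\epsilon))$.

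If $t<\epsilon^{-3}$, the first part is the case $\theta_i=1/(t+1)$ of the second. Otherwise we use the second plan, whose windows have length $b=O(t\log(1/\epsilon))$. By \eqref{eq:balanced}, the rate is at least $\log(t+1)-\epsilon/2-O(t^2\omega)\geq\log(t+1)-\epsilon$.

In all cases the length and the running time are $2^{O(\lambda)}=(t/\epsilon)^{O(1)}$. Concatenating $(t/\epsilon)^{O(1/\delta)}$ copies preserves the rates and the locality, and makes the running time at most $N^{1+\delta}$.
\end{proof}

\subsection{Larger alphabets}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Sections~\ref{sec:basic} and~\ref{sec:full} access the blocks only through their stages. They therefore apply to $q$-ary cells. They also allow the constants $50$ and $2$ in (P1) and (P2) to be replaced by other constants, if $r$ and the implied constants are adjusted.

Let the cells follow the chain $(Y_i)$ independently. In a round with $H(Y_i\mid Y_{i-1})=0$, perform the forced transition and store nothing. Choose $b=\Theta(\lambda)$ so that $bH(Y_i\mid Y_{i-1})\geq\lambda$ in every other round. Each such round has one window and one stage, the binary representation of the block. Take $h_V$ within $1$ of $bH(Y_i\mid Y_{i-1})$, which gives (P2).

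Let $\omega$ be a small constant times $\epsilon$, and let $\lambda=\Theta(\log(1/\omega))$ with a large constant. The surprisal is a sum of $b$ independent bounded terms, so Hoeffding's inequality gives (P1). A block has only $2^{O(\lambda)}$ trajectories, so (P3) holds by enumeration. Apply Theorem~\ref{thm:plan} and concatenate as before.
\end{proof}

\section{A matching lower bound}

Let a decision tree compute a message bit of round $i$, with values $\pm1$. In a code, its value has mean zero given the previous state. We show that under the ideal process with independent cells, a tree of depth $d$ has squared conditional mean at least $2^{-O(d/t)}$ on average. A code of nearly optimal rate is close to that process, so $d$ must be large.

The decoder might send all its queries through a few special cells, such as a stored seed. We deal with this by first exposing the cells read by many random queries.

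\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By concatenating copies of the code, we may assume that $n=N/(t+1)$ is at least $1/\sqrt\epsilon$.

\emph{Choosing a round.} Let $\mathsf P$ be the law of the states $W_1,\ldots,W_t$ under independent uniform messages. It is a Markov chain, and it is uniform on $2^{\sum k_i}$ sequences. Let $\mathsf Q$ be the chain in which each free cell is written in round $i$ independently with probability $p_i=1/(t+2-i)$. It is uniform on all $(t+1)^N$ monotone sequences. So the divergence of $\mathsf P$ from $\mathsf Q$ is at most $\epsilon N$. By the chain rule it equals $\sum_i\Delta_i$, where
\[
\Delta_i=\E_{\mathsf P}\big[-\log\mathsf Q(W_i\mid W_{i-1})\big]-k_i\geq0.
\]

Under $\mathsf P$, the writing time of a random cell has entropy at least $\log(t+1)-\epsilon$. By Pinsker's inequality it is $\sqrt\epsilon$-close to uniform. Hence at most $2(t+1)\sqrt\epsilon\leq(t+1)/8$ rounds write fewer than $n/2$ cells in expectation. Also, fewer than $(t+1)/8$ rounds have $\Delta_{i-1}+\Delta_i>16\epsilon n$.

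There are at least $(t+1)/4$ rounds with $2\leq i\leq\lfloor t/2\rfloor+1$, so one of them has neither defect. Fix it, and put $p=p_i\leq2/(t+2)$. Then
\begin{equation}\label{eq:round}
\Delta:=\Delta_{i-1}+\Delta_i\leq16\epsilon n,\qquad
k_i\geq\tfrac n2\log(1/p)-\Delta_i\geq\tfrac n4\log(1/p).
\end{equation}
Write $(z,w,y)=(W_{i-2},W_{i-1},W_i)$. From now on, $\mathsf Q$ denotes the law in which $z$ is distributed as under $\mathsf P$ and is followed by two ideal rounds. The divergence between the two laws of $(z,w,y)$ is $\Delta$.

\emph{An experiment.} Let $f_1,\ldots,f_{k_i}$ be the decision trees of round $i$, with values $\pm1$. An observer is given $z$. To \emph{expose} a cell $c$ is to show the observer $(w_c,y_c)$. The cells with $z_c=1$ count as exposed from the start. The observer performs $s=\lceil\sqrt\epsilon\,n\rceil$ steps of the following form.
\begin{enumerate}
\item Choose a uniform $j\in[k_i]$, and fresh independent bits $e_c$ with mean $p$.
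\item Define $y'_c=y_c$ if $c$ was exposed before this step, and $y'_c=w_c\vee e_c$ otherwise.
\item Evaluate $f_j$ on $y$ and on $y'$, exposing every probed cell. Output $\xi=f_j(y)f_j(y')$.
\end{enumerate}
The \emph{history} consists of all that the observer has seen or chosen before the current step. The laws of the full view under $\mathsf P$ and $\mathsf Q$ have divergence at most $\Delta$. So in some step the expected divergence, conditioned on the history, is at most $\Delta/s$. We estimate the mean of $\xi$ in that step.

\emph{The ideal law.} Fix a history. Under $\mathsf Q$ the unexposed cells are independent. With $u=t+3-i\geq3$, each of them has $\Pr[w_c=1]=1/u$ and $\Pr[y_c=1]=\pi$, where $\pi=2/u\leq2p$. Since $w_c\leq y_c$, their squared correlation is $(u-2)/(2u-2)\geq1/4$.

Let $f$ be $f_j$ with the exposed cells fixed. Expand it in the orthonormal $\pi$-biased Fourier basis \cite[Chapter 8]{OD}, so that $\sum_A\hat f(A)^2=1$. A cell whose change alters the value of a decision tree must be probed. Therefore
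\[
\sum_A|A|\hat f(A)^2=4\pi(1-\pi)\sum_c\Pr[\text{changing $y_c$ changes $f$}]\leq8pd.
\]
Given $w$, the strings $y$ and $y'$ are independent and have the same law. Conditioning on $w$ maps the basis function of $y$ indexed by $A$ to that of $w$, multiplied by the $|A|$th power of the correlation. By Jensen's inequality,
\[
\E_{\mathsf Q}[f(y)f(y')]=\E_{\mathsf Q}\big[\E_{\mathsf Q}[f(y)\mid w]^2\big]\geq\sum_A4^{-|A|}\hat f(A)^2\geq2^{-16pd}.
\]
This holds for every history and every $j$. Pinsker's inequality now gives
\begin{equation}\label{eq:ideal}
\E_{\mathsf P}\,\xi\geq2^{-16pd}-\sqrt{2\Delta/s}.
\end{equation}

\emph{The law of the code.} Under $\mathsf P$, the value $f_j(y)$ is the $j$th bit of a uniform message that is independent of $(z,w)$. Let $\mathcal H$ consist of the history and all of $w$. Let $I$ be the mutual information between the message and $\mathcal H$. The value $f_j(y')$ is determined by $\mathcal H$ and the fresh choices of the step. So Pinsker's inequality and subadditivity of entropy give
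\begin{equation}\label{eq:code}
\E_{\mathsf P}\,\xi\leq\frac1{k_i}\sum_j\E\big|\E[f_j(y)\mid\mathcal H]\big|\leq\sqrt{2I/k_i}.
\end{equation}

The information $I$ is at most the entropy of all the exposed values of $y$, given $z$, $w$ and the observer's random choices. The steps expose at most $2ds$ cells. Let $\Phi$ count those with $w_c=0$ and $y_c=1$. Bounding entropy by cross entropy with respect to $\mathsf Q$, we get
\[
I\leq\E_{\mathsf P}\Phi\cdot\log(1/p)+2ds\log\frac1{1-p}\leq\E_{\mathsf P}\Phi\cdot\log(1/p)+4pds.
\]
Under $\mathsf Q$, each newly exposed cell is counted in $\Phi$ with conditional probability at most $p$. Thus $\E_{\mathsf Q}2^\Phi\leq(1+p)^{2ds}$. The variational inequality for divergence gives
\[
\E_{\mathsf P}\Phi\leq\Delta+\log\E_{\mathsf Q}2^\Phi\leq\Delta+3pds.
\]
Hence $I\leq(\Delta+7pds)\log(1/p)$.

\emph{Conclusion.} Combine this bound with \eqref{eq:round}, \eqref{eq:ideal} and \eqref{eq:code}, and use $\sqrt\epsilon\,n\leq s\leq2\sqrt\epsilon\,n$. We obtain
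\[
2^{-16pd}\leq\sqrt{32\sqrt\epsilon}+\sqrt{8(16\epsilon+14pd\sqrt\epsilon)}\leq17\,\epsilon^{1/4}\sqrt{1+pd}\leq17\,\epsilon^{1/4}\,2^{pd}.
\]
For $\epsilon\leq2^{-40}$ this implies $17pd\geq\frac18\log(1/\epsilon)$. Since $p\leq2/t$, the theorem follows.
\end{proof}

\section{Discussion}

For $t\geq2$ and small $\epsilon$, the least locality of a binary $t$-write WOM code of rate $\log(t+1)-\epsilon$ is $\Theta(t\log(1/\epsilon))$. It is attained by explicit codes whose length and running time are polynomial in $t/\epsilon$.

Some questions remain. The exponent in our block length is large, and we do not know whether an efficient code can have optimal locality and length nearly linear in $1/\epsilon$ at the same time. Theorem~\ref{thm:lower} concerns the point of maximal rate, and we have not proved that the second part of Theorem~\ref{thm:main} is tight elsewhere. Finally, our decoder is adaptive, since it reads a record before choosing its other probes. It would be interesting to obtain the same parameters with probes that are fixed in advance.

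\end{document}
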